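\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,amsmath,esint,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\R^d}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\uh}{u_{\mathsf h}}
\newcommand{\ph}{p_{\mathsf h}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Capa}{Cap}

\title[Convergence of the pressure in randomly perforated domains]{A short proof of the convergence of the pressure for the Stokes equations in randomly perforated domains}
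\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Stokes flow past small, possibly overlapping balls with Poisson centres and unbounded random radii, in the regime that leads to the Brinkman equations. Giunti and H\"ofer proved that the pressure, modified on a set of vanishing capacity and near the boundary, converges weakly in $L^q$ for $q<\frac{d}{d-1}$. We give a short, self-contained proof of their theorem, which also covers $q=2$. A single bound on the Newtonian potential of the holes replaces the analysis of the clusters.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\Rd$, $d\geq3$, be a bounded domain. We study the Stokes system
\begin{equation}\label{Stokes}
\begin{cases}
-\Delta u_\eps+\nabla p_\eps=f &\text{in } D^\eps,\\
\dv u_\eps=0 &\text{in } D^\eps,\\
u_\eps=0 &\text{on } \partial D^\eps
\end{cases}
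\end{equation}
in the perforated set
\begin{equation}\label{holes}
D^\eps:=D\setminus H^\eps,\qquad
H^\eps:=\bigcup_{z_i\in\Phi\cap\frac1\eps D}\overline B\bigl(\eps z_i,\eps^{\frac d{d-2}}\rho_i\bigr).
\end{equation}
The centres form a Poisson point process $\Phi$ of intensity $\lambda>0$. The radii $\rho_i$ are independent of $\Phi$ and of each other, and their common law satisfies
\begin{equation}\label{moment}
\langle\rho^{d-2+\beta}\rangle<\infty\qquad\text{for some }\beta>0 .
\end{equation}
Giunti and H\"ofer \cite{GH19} showed that $u_\eps$ almost surely converges to the solution of the Brinkman system
\begin{equation}\label{Brinkman}
\begin{cases}
-\Delta\uh+\mu\uh+\nabla\ph=f &\text{in } D,\\
\dv\uh=0 &\text{in } D,\\
\uh=0 &\text{on }\partial D,
\end{cases}
\qquad\quad \mu=C_d\,\lambda\langle\rho^{d-2}\rangle ,
\end{equation}
where $C_d$ is the Stokes capacity of the unit ball ($C_3=6\pi$). In \cite{GH20} they proved that a modification of $p_\eps$ converges to $\ph$ weakly in $L^q$ for $q<\frac d{d-1}$. The purpose of this paper is to give a short proof of the latter theorem. It uses no result of \cite{GH19,GH20}, and it gives weak convergence in $L^2$.

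\medskip

For periodic holes the limit \eqref{Brinkman}, with weak $L^2$ convergence of an extended pressure, is due to Allaire \cite{Allaire}. Non-periodic configurations of well-separated holes are treated for instance in \cite{DGR,Hillairet}. Under \eqref{moment} the holes are not separated, and one large hole may meet very many small ones. For the Poisson equation such clusters can be removed by a scalar cut-off \cite{GHV}. For the Stokes system a cut-off creates divergence, which is harmless only if the pressure is already under control.

\medskip

The pressure is classically controlled by Tartar's restriction operator \cite{Tartar,Allaire}, which corrects a vector field around each hole so that it vanishes there. When holes overlap, one correction may undo another. In \cite{GH19} this is resolved by an elaborate covering of the holes by finitely many families of dilated balls, which are corrected one after the other. The proof in \cite{GH20} adds a finer study of this covering and solves a recursive system of compatibility conditions. The covering is also the basis of later work on this model \cite{Giunti,BLMO}. For subcritical holes, where clusters have bounded size, a uniformly bounded Bogovski\u\i\ operator is constructed in \cite{BO}.

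\medskip

We keep from \cite{GH19} the idea of correcting finitely many families in turn, large balls first. The simplification has three sources. First, the families come from an explicit rule: a hole is dilated by $5^h$, where $h$ is the length of the longest chain of successively smaller neighbours issuing from it. No balls are merged or discarded. Second, one exponential moment estimate bounds the Newtonian potential of the holes. This bounds $h$, and it also gives a Hardy inequality, by which the restriction operator is bounded in $H^1$. Third, the resulting $L^2$ bound on the pressure lets us identify the limit with explicit test functions that need not be divergence-free.

\medskip

The other ingredients are known. Extending the pressure by local averages goes back to \cite{Tartar,LA,Allaire}, and oscillating test functions to \cite{CM,Allaire}. The splitting into good and bad holes and the scalar cut-off in Section \ref{s.appendix} follow \cite{GHV}. Excluding crowded configurations by the Borel--Cantelli lemma is in the spirit of \cite{GH19,BO}. Grading by longest chains is the device of Mirsky \cite{Mirsky}, and deriving a Hardy inequality from a positive superharmonic function is classical \cite{Davies}.

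\section{Setting and main result}

Let $D\subset B(0,L)$ be open and connected; this includes every bounded open set that is star-shaped with respect to the origin. Let $f\in H^{-1}(D;\Rd)$. We assume $\rho_i>0$, since discarding the balls of radius zero does not change $\mu$.

Let $V$ be the closure in $H^1_0(D;\Rd)$ of the smooth, compactly supported, divergence-free fields. Solutions of \eqref{Stokes} and \eqref{Brinkman} are understood in the usual weak sense: the velocity lies in $V$ and the first equation holds in distributions (see Remark \ref{r.domain}).

\subsection{Notation}
Functions on $D^\eps$ or $D$ are extended by zero, and we omit the target space of vector fields. We write $\|\cdot\|$ for the norm of $L^2(\Rd)$, $L^q_0$ for the functions in $L^q$ with mean zero, and $\Capa$ for the harmonic capacity in $\Rd$. We set
\[
D_r:=\{x\in D:\dist(x,\partial D)>r\},\qquad m:=\lambda\langle\rho^{d-2}\rangle .
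\]
The holes are indexed by $I:=\{i:\eps z_i\in D\}$ and have centres and radii
\[
x_i:=\eps z_i,\qquad a_i:=\eps^{\frac d{d-2}}\rho_i,\qquad\text{so that}\quad a_i^{d-2}=\eps^d\rho_i^{d-2}.
\]
We fix $\chi\in C_0^\infty(B(0,2))$ with $0\leq\chi\leq1$ and $\chi=1$ on $B(0,1)$. Constants in $\lesssim$ depend only on $d,\beta,L,m$. ``For small $\eps$'' means below a threshold that may depend on the realization and on the objects fixed so far.

\subsection{Main result}

\begin{thm}\label{t.main}
Let $(u_\eps,p_\eps)\in H^1_0(D^\eps)\times L^2_0(D^\eps)$ solve \eqref{Stokes} and let $(\uh,\ph)\in H^1_0(D)\times L^2_0(D)$ solve \eqref{Brinkman}. Almost surely, $u_\eps\wto\uh$ in $H^1_0(D)$ as $\eps\downarrow0$, and there are sets $E^\eps\subset\Rd$ and numbers $r_\eps\to0$ such that:
\begin{enumerate}[label=(\roman*)]
\item $H^\eps\subset E^\eps$ and $\Capa(E^\eps\setminus H^\eps)\to0$;
\item the modified pressure
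\[
\tilde p_\eps:=
\begin{cases}
p_\eps-\fint_{D_{r_\eps}\setminus E^\eps}p_\eps &\text{in } D_{r_\eps}\setminus E^\eps,\\
0&\text{elsewhere in } D
\end{cases}
\]
converges to $\ph$ weakly in $L^2_0(D)$, and hence in $L^q_0(D)$ for all $1\leq q\leq2$.
\end{enumerate}
\end{thm}

The range $q<\frac d{d-1}$ is \cite[Theorem 2.1]{GH20}.

\subsection{Proof of the main result}
We need two lemmas. The first provides the set $E^\eps$, a restriction operator and the dual extension of the pressure. It is proved in Section \ref{s.restriction}.

\begin{lem}[Restriction operator]\label{l.restriction}
Almost surely, for small $\eps$ there are a compact set $E^\eps\supset H^\eps$ and linear maps $T_\eps$ on $H^1(\Rd;\Rd)$ and $P_\eps$ on $L^2(\Rd)$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\Capa(E^\eps\setminus H^\eps)\to0$ and $|E^\eps|\to0$;
\item $\|\nabla T_\eps v\|\lesssim\|\nabla v\|$ for all $v$;
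\item if $O\Subset D$ is open, then $T_\eps$ maps $H^1_0(O)$ into $H^1_0(D^\eps)$ for small $\eps$;
\item $P_\eps p=p$ outside $E^\eps$, and $\int p\dv T_\eps v=\int P_\eps p\,\dv v$ for all $p$ and $v$.
\end{enumerate}
\end{lem}

The second lemma is proved in Section \ref{s.appendix}.

\begin{lem}[Oscillating test functions]\label{l.test}
Almost surely, for every unit vector $e$ and every $\sigma>0$ there are Lipschitz vector fields $w_\eps$, defined for small $\eps$, such that:
\begin{enumerate}[label=(H\arabic*)]
\item $w_\eps=0$ on $E^\eps$, and $w_\eps-e\wto0$ in $H^1(\Rd)$;
\item $\limsup\|\dv w_\eps\|\leq\sigma$;
\item if $\phi\in C_0^\infty(D;\R)$, and $v_\eps\in H^1_0(D^\eps)$ is a sequence of divergence-free fields with $v_\eps\wto v$ in $H^1_0(D)$, then
\[
\limsup\Bigl|\int\phi\,\nabla w_\eps:\nabla v_\eps-\mu\int\phi\,e\cdot v\Bigr|\leq\sigma\|\phi\|_{L^\infty}\sup_\eps\|\nabla v_\eps\| .
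\]
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{t.main}]
Fix a realization for which both lemmas hold. Assertion (i) is part of Lemma \ref{l.restriction}.

\smallskip
\noindent\textbf{Step 1: Local bounds.}
By density,
\begin{equation}\label{weak}
\int\nabla u_\eps:\nabla v-\int p_\eps\dv v=\langle f,v\rangle\qquad\text{for all } v\in H^1_0(D^\eps).
\end{equation}
The choice $v=u_\eps$ gives $\|\nabla u_\eps\|\lesssim\|f\|_{H^{-1}}$. Fix a ball $O_0\Subset D$ and put $\pi_\eps:=P_\eps p_\eps-c_\eps$, with the constant $c_\eps$ chosen so that $\int_{O_0}(\pi_\eps-\ph)=0$. Let $O\Subset D$ be open. For small $\eps$ we may test \eqref{weak} with $T_\eps v$ and obtain
\begin{equation}\label{dual}
\Bigl|\int\pi_\eps\dv v\Bigr|=\Bigl|\int p_\eps\dv T_\eps v\Bigr|\lesssim\|f\|_{H^{-1}}\|\nabla v\|\qquad\text{for all } v\in H^1_0(O),
\end{equation}
with a constant independent of $O$. Since $D$ is exhausted by connected Lipschitz domains containing $O_0$, inequality \eqref{Necas} shows that $\pi_\eps$ is bounded in $L^2_{\rm loc}(D)$ as $\eps\downarrow0$.

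\smallskip
\noindent\textbf{Step 2: Identification of the limit.}
Every sequence $\eps\to0$ has a subsequence along which $u_\eps\wto u$ in $V$ and $\pi_\eps\wto\pi$ in $L^2_{\rm loc}(D)$. Let $\phi\in C_0^\infty(D;\R)$ and test \eqref{weak} with $\phi w_\eps$. This field vanishes on $E^\eps$ and its divergence has mean zero, so $p_\eps$ may be replaced by $\pi_\eps$:
\[
\int\nabla u_\eps:(w_\eps\otimes\nabla\phi)+\int\phi\,\nabla u_\eps:\nabla w_\eps-\int\pi_\eps\,w_\eps\cdot\nabla\phi-\int\phi\,\pi_\eps\dv w_\eps=\langle f,\phi w_\eps\rangle .
\]
By (H1) and Rellich's theorem, $w_\eps\to e$ in $L^2(D)$ and $\phi w_\eps\wto\phi e$ in $H^1_0(D)$. We use (H3) for the second term and (H2) for the fourth. Letting $\eps\to0$ and then $\sigma\to0$, we find
\[
\int\nabla u:\nabla(\phi e)+\mu\int u\cdot\phi e-\int\pi\dv(\phi e)=\langle f,\phi e\rangle .
\]
Thus $(u,\pi)$ solves \eqref{Brinkman}. In particular $\int\nabla(u-\uh):\nabla v+\mu\int(u-\uh)\cdot v=0$ for all $v\in V$, whence $u=\uh$. Then $\pi-\ph$ is constant, and it vanishes by the choice of $c_\eps$. So $u_\eps\wto\uh$ in $H^1_0(D)$ and $\pi_\eps\wto\ph$ in $L^2_{\rm loc}(D)$ for the whole family.

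\smallskip
\noindent\textbf{Step 3: Choice of $r_\eps$.}
We first make the local bound uniform. Let $\psi\in C_0^\infty(D;[0,1])$ and $g_\eps:=\psi(\pi_\eps-\ph)$, so that $g_\eps\wto0$ in $L^2$. The gradient $v_\eps:=\nabla\Delta^{-1}g_\eps$ of its Newtonian potential satisfies $\dv v_\eps=g_\eps$ and $\|\nabla v_\eps\|=\|g_\eps\|$, and $v_\eps\to0$ in $L^2(D)$ by compactness. By \eqref{dual},
\[
\|g_\eps\|^2=\int(\pi_\eps-\ph)\dv(\psi v_\eps)+o(1)\lesssim\bigl(\|f\|_{H^{-1}}+\|\ph\|\bigr)\|g_\eps\|+o(1).
\]
Hence $\limsup\|\pi_\eps\|_{L^2(D_r)}\leq K$ with $K$ independent of $r>0$.

Let $\tilde p_{\eps,r}$ be defined as $\tilde p_\eps$, with a fixed small $r$ in place of $r_\eps$. As $p_\eps=\pi_\eps+c_\eps$ outside $E^\eps$ and $|E^\eps|\to0$, we have
\[
\limsup_{\eps\downarrow0}\|\tilde p_{\eps,r}\|\leq K,\qquad
\tilde p_{\eps,r}\wto\1_{D_r}\Bigl(\ph-\fint_{D_r}\ph\Bigr)\quad\text{in }L^2(D).
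\]
The right-hand side tends to $\ph$ as $r\to0$. The weak topology is metrizable on the ball of radius $K+1$ in $L^2(D)$, so a diagonal argument gives $r_\eps\to0$ with $\tilde p_{\eps,r_\eps}\wto\ph$.
\end{proof}

\begin{rem}\label{r.domain}
That the velocities lie in $V$, and are not merely divergence-free fields in $H^1_0(D)$, is used only for the uniqueness of the limit in Step 2. The two notions agree if $D$ is Lipschitz \cite[Chapter I, Theorem 1.6]{Temam}. They also agree if $D$ is star-shaped in the sense that $t\overline D\subset D$ for $0<t<1$, as one sees by dilating and mollifying. For rougher sets we do not know whether they agree (cf.\ \cite{Heywood}). The proof in \cite{GH20} takes the uniqueness of distributional solutions of \eqref{Brinkman} for granted at the same point. If it is granted, our proof needs no reference to $V$.
\end{rem}

\section{Proof of Lemma \ref{l.restriction}}\label{s.restriction}

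\subsection{Strategy}
We sort the holes into boundedly many levels, dilate those of level $k$ by $5^k$, and apply the usual one-hole correction level by level, from the top down. The corrections of one level have disjoint supports. They may damage the zero set created around a hole of higher level, but they shrink its radius at most by a factor $5$. So the hole itself is never reached.

\subsection{Geometric properties of $H^\eps$}
We first record the law of large numbers. For $\delta\in\{1,\frac12,\frac13,\dots\}$, call $z_i\in\Phi$ \emph{$\delta$-good} if $\rho_i\leq1/\delta$ and $|z_i-z_j|\geq2\delta$ for all $j\neq i$. Let $G\subset I$ be the set of $\delta$-good indices. By the ergodic theorem (Section \ref{s.standard}), almost surely, for all $\delta$ and all $\psi\in C_c(\Rd)$,
\begin{equation}\label{LLN}
\eps^d\sum_{z_i\in\Phi}\rho_i^{d-2}\psi(\eps z_i)\to m\int\psi,\qquad
\eps^d\sum_{z_i\ \delta\text{-good}}\rho_i^{d-2}\psi(\eps z_i)\to m_\delta\int\psi ,
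\end{equation}
where $m_\delta:=\lambda e^{-\lambda|B(0,2\delta)|}\langle\rho^{d-2}\1_{\rho\leq1/\delta}\rangle$ tends to $m$ as $\delta\to0$. In particular
\begin{equation}\label{sums}
\limsup_{\eps\downarrow0}\sum_{i\in I}a_i^{d-2}\lesssim1,\qquad
\limsup_{\eps\downarrow0}\sum_{i\in I\setminus G}a_i^{d-2}\lesssim m-m_\delta .
\end{equation}

The next lemma is the only further probabilistic input, and the only place where $\beta>0$ is used. It is essential that $M$ does not depend on $\Lambda$.

\begin{lem}\label{l.potential}
There is $M=M(d,\beta,L,m)\in\N$ with the following property. Let $\Lambda\geq1$, and put $g(r):=1$ for $r\leq\Lambda$ and $g(r):=r^{2-d}$ for $r>\Lambda$. Then almost surely $\max_{i\in I}a_i\to0$, and for small $\eps$
\begin{equation}\label{potential}
\sum_{i\in I\setminus\{j\}}g\Bigl(\frac{|x_i-x_j|}{a_i}\Bigr)<M\qquad\text{for all } j\in I .
\end{equation}
\end{lem}

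\begin{proof}
Let $\alpha:=\frac d{d-2}$, $\gamma:=d-2+\beta$ and $\kappa:=\frac{\alpha\beta}{2\gamma}$. For $t=2^{-n}$ put $y_i:=tz_i$, $b_i:=t^\alpha\rho_i$ and $J:=\{i:|y_i|<2L\}$. If $t/2<\eps\leq t$, then
\[
I\subset J,\qquad a_i\leq b_i,\qquad \frac{|x_i-x_j|}{a_i}\geq\frac{|y_i-y_j|}{b_i}.
\]
Since $g$ is non-increasing, it suffices to prove the assertions for $(J,y_i,b_i)$ as $n\to\infty$. By Markov's inequality and \eqref{moment},
\begin{equation}\label{large}
\P\bigl(b_i>t^\kappa\text{ for some } i\in J\bigr)\leq Ct^{-d}\,t^{(\alpha-\kappa)\gamma}=Ct^{\kappa\gamma}.
\end{equation}

For $y\in\Rd$ let $S(y)$ be the sum of $g(|y_i-y|/b_i)$ over all $i\in J$ with $b_i\leq t^\kappa$. For $r,s>0$ we have
\[
e^{sg(r)}-1\leq sr^{2-d}+e^s(\Lambda/r)^{d-1}.
\]
This is clear for $r\leq\Lambda$. For $r>\Lambda$ it follows from $e^{sg}-1\leq sg+e^sg^2$ and $g^2\leq r^{1-d}$. Write $b=t^\alpha\rho$, so that $t^{-d}b^{d-2}=\rho^{d-2}$. The kernels $|x|^{2-d}$ and $|x|^{1-d}$ are locally integrable, so formula \eqref{Poisson} gives
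\[
\log\E\,e^{sS(y)}=\lambda t^{-d}\Bigl\langle\1_{b\leq t^\kappa}\int_{B(0,2L)}\bigl(e^{sg(|x-y|/b)}-1\bigr)dx\Bigr\rangle\leq C_0\bigl(s+e^s\Lambda^{d-1}t^\kappa\bigr)
\]
with $C_0=C_0(d,L,m)$. Choosing $e^s=t^{-\kappa}$ yields $\P(S(y)\geq M)\leq e^{C_0\Lambda^{d-1}}t^{\kappa(M-C_0)}$. By Mecke's formula, the expected number of $j\in J$ for which $S(y_j)$, with the term $i=j$ omitted, is at least $M$ equals
\[
\lambda t^{-d}\int_{B(0,2L)}\P(S(y)\geq M)\,dy\leq C(\Lambda)\,t^{\kappa(M-C_0)-d}.
\]
Fix $M>C_0+d/\kappa$. Then this bound and \eqref{large} are summable in $n$, and the Borel--Cantelli lemma concludes the proof.
\end{proof}

From now on we take $\Lambda:=4M5^M$, fix a realization for which \eqref{LLN} and Lemma \ref{l.potential} hold, and let $\eps$ be small. Number the holes so that $a_1\leq a_2\leq\cdots$, and write
\[
i\succ j\qquad\text{if}\qquad i>j\quad\text{and}\quad|x_i-x_j|\leq4\cdot5^Ma_i .
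\]
The \emph{level} $h_i$ is the largest $n\geq0$ for which there is a chain $i=i_0\succ i_1\succ\dots\succ i_n$. We have $h_i<M$. Indeed, a chain $i_0\succ\dots\succ i_M$ would satisfy $|x_{i_k}-x_{i_M}|\leq\Lambda a_{i_k}$ for $k=0,\dots,M-1$, contradicting \eqref{potential} for $j=i_M$. Define
\[
R_i:=5^{h_i}a_i,\qquad B_i:=\overline B(x_i,R_i),\qquad 2B_i:=B(x_i,2R_i),\qquad E^\eps:=\bigcup_{i\in I}B_i .
\]
Then
\begin{equation}\label{order}
i>j\quad\text{and}\quad 2B_i\cap2B_j\neq\emptyset\qquad\Longrightarrow\qquad h_i>h_j ,
\end{equation}
because in this case $|x_i-x_j|\leq2R_i+2R_j\leq4\cdot5^Ma_i$, that is, $i\succ j$. In particular, the balls $2B_i$ of any one level are disjoint.

\begin{lem}[Hardy inequality]\label{l.Hardy}
For all $v\in H^1(\Rd)$ we have $\displaystyle\sum_{i\in I}R_i^{-2}\int_{2B_i}|v|^2\lesssim\|\nabla v\|^2$.
\end{lem}

\begin{proof}
Let $U:=\sum_{i\in I}U_i$ with $U_i(x):=(1+|x-x_i|^2/a_i^2)^{-\frac{d-2}2}$. Since $a_i\leq R_i\leq5^Ma_i$,
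\[
-\Delta U_i=d(d-2)\,a_i^{-2}\,U_i^{\frac{d+2}{d-2}}\gtrsim R_i^{-2}\1_{2B_i}.
\]
Given $x$, let $x_j$ be a centre nearest to $x$. Then $|x_i-x_j|\leq2|x-x_i|$, so $U_i(x)\leq2^{d-2}g(|x_i-x_j|/a_i)$ for all $i$. Thus $U\lesssim1$ by \eqref{potential}. For scalar $v\in C_0^\infty(\Rd)$, integration by parts now gives
\[
\sum_{i\in I}R_i^{-2}\int_{2B_i}v^2\lesssim\int\frac{-\Delta U}{U}\,v^2=\int\Bigl(2v\,\frac{\nabla U}{U}\cdot\nabla v-v^2\frac{|\nabla U|^2}{U^2}\Bigr)\leq\int|\nabla v|^2 .
\]
The general case follows by density.
\end{proof}

\subsection{Proof of Lemma \ref{l.restriction}}\ \par

\noindent\textbf{Step 1: The set $E^\eps$.}
Clearly $H^\eps\subset E^\eps$. By \eqref{sums} and Lemma \ref{l.potential},
\begin{equation}\label{volume}
|E^\eps|\lesssim\sum_{i\in I}R_i^d\lesssim\max_{i\in I}a_i^2\,\sum_{i\in I}a_i^{d-2}\to0 .
\end{equation}
Fix $\delta$. For small $\eps$, every $i\in G$ satisfies $4\cdot5^Ma_i<2\delta\eps$. So $h_i=0$, and $B_i$ is the hole itself. By subadditivity, $\Capa(E^\eps\setminus H^\eps)\lesssim\sum_{i\in I\setminus G}a_i^{d-2}$. Using \eqref{sums} and letting $\delta\to0$, we obtain (a).

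\smallskip
\noindent\textbf{Step 2: The operators.}
Let $A_i:=2B_i\setminus B_i$, let $\mathcal B_i$ be the Bogovski\u\i\ operator of this annulus (Section \ref{s.standard}), and let $\chi_i(x):=\chi((x-x_i)/R_i)$. Put
\[
K_iv:=\chi_iv-\mathcal B_i\Bigl(\dv(\chi_iv)-\fint_{A_i}\dv(\chi_iv)\Bigr)\in H^1_0(2B_i).
\]
This field depends only on $v|_{2B_i}$, equals $v$ on $B_i$, has constant divergence on $A_i$, and satisfies
\begin{equation}\label{Ki}
\|\nabla K_iv\|^2\lesssim\int_{2B_i}\bigl(|\nabla v|^2+R_i^{-2}|v|^2\bigr).
\end{equation}
For $0\leq k<M$ define
\[
T_kv:=v-\sum_{h_i=k}K_iv,\qquad
P_kp:=p-\sum_{h_i=k}\1_{B_i}\Bigl(p-\fint_{A_i}p\Bigr),
\]
and set
\[
T_\eps:=T_0T_1\cdots T_{M-1},\qquad P_\eps:=P_{M-1}\cdots P_1P_0 .
\]
The balls $2B_i$ of level $k$ are disjoint, so \eqref{Ki} and Lemma \ref{l.Hardy} give $\|\nabla T_kv\|\lesssim\|\nabla v\|$. This proves (b). Since $\dv K_iv$ has integral zero and is constant on $A_i$,
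\[
\int p\dv K_iv=\int_{B_i}\Bigl(p-\fint_{A_i}p\Bigr)\dv v .
\]
Hence $\int p\dv T_kv=\int P_kp\,\dv v$ for every $k$, and (d) follows.

\smallskip
\noindent\textbf{Step 3: $T_\eps v$ vanishes on the holes.}
Fix $i\in I$ and let $v_k:=T_k\cdots T_{M-1}v$. We show by downward induction that
\[
v_k=0\quad\text{in } B(x_i,5^ka_i)\qquad\text{for } k=h_i,\dots,0 .
\]
For $k=h_i$ this holds because $K_i$ is the identity on $B_i$ and no other $2B_j$ of that level meets $B_i$. Let $k<h_i$, and suppose that $v_{k+1}=0$ in $B(x_i,5^{k+1}a_i)$. Consider a ball $2B_j$ of level $k$ that meets $B(x_i,5^ka_i)$. As $h_j<h_i$, \eqref{order} forces $j<i$. Thus $2B_j$ has diameter $4\cdot5^ka_j\leq4\cdot5^ka_i$ and lies in $B(x_i,5^{k+1}a_i)$, so $K_jv_{k+1}=0$. Therefore $v_k=v_{k+1}=0$ in $B(x_i,5^ka_i)$, which completes the induction. The case $k=0$ shows that $T_\eps v=0$ a.e.\ in $H^\eps$.

Each $T_k$ enlarges supports by at most $4\max_iR_i$, which tends to zero. Hence, for $O\Subset D$ and small $\eps$, all fields $T_\eps v$ with $v\in H^1_0(O)$ have compact support in $D$. Finally, a function in $H^1$ that has compact support in $D$ and vanishes a.e.\ in $H^\eps$ belongs to $H^1_0(D^\eps)$: cut it off in a thin shell around one ball at a time, and use Poincar\'e's inequality in the shell. This proves (c). \qed

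\section{Appendix}\label{s.appendix}

\subsection{Proof of Lemma \ref{l.test}}
We use Stokes' solution for the flow past a ball. For $|x|>1$ let $\vartheta(x):=e\cdot x/|x|^d$ and
\[
W:=\frac{d}{2(d-1)}\Bigl(\frac e{|x|^{d-2}}+(d-2)\vartheta x\Bigr)+\frac{d-2}{2(d-1)}\nabla\vartheta,\qquad
\Sigma:=\nabla W-\frac{d(d-2)}{d-1}\,\vartheta\,\mathrm{Id}.
\]
The function $\vartheta$ is harmonic and homogeneous of degree $1-d$. A direct computation gives $\dv W=0$ and $\dv\Sigma=0$ for $|x|>1$, and
\[
W=e,\qquad \Sigma x=-\frac{d(d-2)}{d-1}\,e\qquad\text{for }|x|=1 .
\]
We put $W:=e$ and $\Sigma:=0$ in the unit ball. The Stokes capacity of that ball is $C_d=\|\nabla W\|^2=\frac{d(d-2)}{d-1}|\mathbb S^{d-1}|$.

Fix $\delta$. Below, $\lesssim_\delta$, $O(\cdot)$ and $o(\cdot)$ may depend on $\delta$, while $\lesssim$ does not.

\smallskip
\noindent\textbf{Step 1: Good holes.}
For $i\in G$ let
\[
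W_i(x):=W\Bigl(\frac{x-x_i}{a_i}\Bigr),\qquad
\Sigma_i(x):=\frac1{a_i}\Sigma\Bigl(\frac{x-x_i}{a_i}\Bigr),\qquad
\zeta_i(x):=\chi\Bigl(\frac{2(x-x_i)}{\delta\eps}\Bigr),
\]
and define $\hat w_\eps:=e-\sum_{i\in G}\zeta_iW_i$. The $\zeta_i$ are supported in the disjoint balls $O_i:=B(x_i,\delta\eps)$. For small $\eps$ we have $\zeta_i=1$ on $B_i=\overline B(x_i,a_i)$, so $\hat w_\eps=0$ there. Also $|\hat w_\eps|\lesssim1$.

Since $|W|\lesssim|x|^{2-d}$, $|\nabla W|+|\Sigma|\lesssim|x|^{1-d}$ and $a_i^{d-2}\lesssim_\delta\eps^d$, we have
\begin{gather*}
|W_i||\nabla\zeta_i|\lesssim_\delta\eps,\qquad|\Sigma_i||\nabla\zeta_i|\lesssim_\delta1,\\
\int_{O_i}\bigl(|\nabla W_i|^2+|\Sigma_i|^2\bigr)\lesssim_\delta|O_i|,\qquad
\int_{O_i}\bigl(|W_i|+|\Sigma_i|\bigr)\lesssim_\delta\eps|O_i| .
\end{gather*}
Consequently
\begin{equation}\label{what}
\nabla\hat w_\eps=-\sum_{i\in G}\zeta_i\nabla W_i+O(\eps),\qquad
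\dv\hat w_\eps=O(\eps),\qquad
\int_{O_i}|\nabla\hat w_\eps|^2\lesssim_\delta|O_i|,
\end{equation}
and $\hat w_\eps-e\wto0$ in $H^1(\Rd)$. Likewise $Z_\eps:=\sum_{i\in G}\zeta_i\Sigma_i\wto0$ in $L^2$. The field $F_\eps:=\sum_{i\in G}\Sigma_i\nabla\zeta_i$ is bounded in $L^\infty$. If $\nu$ denotes the outer normal of $B_i$, the divergence theorem gives
\[
\int\Sigma_i\nabla\zeta_i=-\int_{\partial B_i}\Sigma_i\nu=C_d\,a_i^{d-2}e .
\]
Testing $F_\eps$ with functions in $C_c(D)$ and using \eqref{LLN}, we get $F_\eps\wto C_dm_\delta e$ in $L^2(D)$.

Let $\phi$ and $v_\eps$ be as in (H3). We test $\dv\Sigma_i=0$ with $\zeta_i\phi v_\eps$, which vanishes on $B_i$, and sum over $i\in G$. Since $\dv v_\eps=0$, we have $\Sigma_i:\nabla v_\eps=\nabla W_i:\nabla v_\eps$. With \eqref{what} and the strong convergence $v_\eps\to v$ in $L^2(D)$, this yields
\begin{equation}\label{drag}
\int\phi\,\nabla\hat w_\eps:\nabla v_\eps=\int v_\eps\cdot Z_\eps\nabla\phi+\int\phi\,v_\eps\cdot F_\eps+O(\eps)\ \longrightarrow\ C_dm_\delta\int\phi\,e\cdot v .
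\end{equation}

\smallskip
\noindent\textbf{Step 2: Bad holes.}
Let $\eta_\eps:=\max_{j\in I\setminus G}\chi_j$ (zero if $I=G$) and $w_\eps:=(1-\eta_\eps)\hat w_\eps$. Then $w_\eps=0$ on $E^\eps$. The function $\eta_\eps$ vanishes outside $N:=\bigcup_{j\in I\setminus G}2B_j$, and $|N|\to0$ by \eqref{volume}. Moreover $\|\nabla\eta_\eps\|^2\lesssim\sum_{j\in I\setminus G}a_j^{d-2}$.

Suppose that $O_i$ meets $2B_j$, where $i\in G$ and $j\in I\setminus G$. Since $|x_i-x_j|\geq2\delta\eps$, we have $\delta\eps\leq2R_j$, and therefore $O_i\subset B(x_j,6R_j)$. By \eqref{what} and \eqref{volume},
\[
\int_N|\nabla\hat w_\eps|^2\lesssim_\delta\sum_{i\in G:\ O_i\cap N\neq\emptyset}|O_i|\lesssim\sum_{j\in I}R_j^d\to0 .
\]
As $w_\eps-\hat w_\eps=-\eta_\eps\hat w_\eps$ and $|\hat w_\eps|\lesssim1$, we conclude from \eqref{sums} that
\[
\|w_\eps-\hat w_\eps\|\to0,\qquad\limsup_{\eps\downarrow0}\|\nabla(w_\eps-\hat w_\eps)\|^2\lesssim m-m_\delta .
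\]
This gives (H1). Since $\mu=C_dm$ and $m_\delta\to m$, it also gives (H2) and (H3) by \eqref{what} and \eqref{drag}, once $\delta$ is small enough in terms of $\sigma$. \qed

\subsection{Standard results}\label{s.standard}
We have used the following three facts.

\smallskip
\noindent\emph{Bogovski\u\i\ operator} \cite[Section III.3]{Galdi}. For a bounded connected Lipschitz domain $O$ there is a linear map $\mathcal B:L^2_0(O)\to H^1_0(O;\Rd)$ with $\dv\mathcal Bg=g$ and $\|\nabla\mathcal Bg\|\leq C(O)\|g\|$. The constant is invariant under translations and dilations of $O$. By duality, every $p\in L^2(O)$ satisfies
\begin{equation}\label{Necas}
\Bigl\|p-\fint_Op\Bigr\|_{L^2(O)}\leq C(O)\sup\Bigl\{\int p\dv v:\ v\in H^1_0(O),\ \|\nabla v\|\leq1\Bigr\}.
\end{equation}

\smallskip
\noindent\emph{Poisson processes} \cite[Chapters 3--5]{LP}. The pairs $(z_i,\rho_i)$ form a Poisson process on $\Rd\times(0,\infty)$. If $X$ is a Poisson process with finite intensity measure $\theta$, and $\varphi,F\geq0$ are measurable, then
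\begin{equation}\label{Poisson}
\log\E\exp\sum_{x\in X}\varphi(x)=\int(e^\varphi-1)\,d\theta,\qquad
\E\sum_{x\in X}F(x,X\setminus\{x\})=\int\E F(x,X)\,d\theta(x).
\end{equation}
The second identity is Mecke's formula.

\smallskip
\noindent\emph{Ergodic theorem} \cite[Section 12.2]{DVJ}. If $\xi$ is a stationary ergodic random measure on $\Rd$ with finite intensity $c$, and $Q$ is a box with a vertex at the origin, then $\eps^d\xi(Q/\eps)\to c|Q|$ almost surely. Applying this to countably many boxes and using inclusion--exclusion, one finds that almost surely $\eps^d\int\psi(\eps z)\,d\xi(z)\to c\int\psi$ for all $\psi\in C_c(\Rd)$. In \eqref{LLN}, $\xi$ puts mass $\rho_i^{d-2}$ at every point $z_i$, respectively at every $\delta$-good point. These measures are ergodic because they are translation-equivariant functions of the marked Poisson process. Their intensities are $m$ and $m_\delta$ by Mecke's formula.

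\end{document}
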